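\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of uniruledness for moduli spaces\\ of pointed curves of genus 12, 13 and 15}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Benzo's theorem that $\Mb_{12,n}$, $\Mb_{13,n}$ and $\Mb_{15,n}$ are uniruled for $n$ at most $5$, $3$ and $2$ respectively. The original proof needs a nonsingular canonical surface through the general curve. We show that it is enough for the equations supplied by the Riemann--Roch theorem to be transversal at one point of the curve. This is automatic in genus $12$ and $13$, and follows from an elementary induction in genus $15$.
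\end{abstract}

\section{Introduction and outline of the argument}

We denote by $\Mb_{g,n}$ the coarse moduli space of stable complex curves of genus $g$ with $n\geq 0$ marked points. For $12\leq g\leq 15$, much of what is known about rational curves on these spaces comes from the projective constructions of Chang and Ran (\cite{CR}), Verra (\cite{V}) and Bruno and Verra (\cite{BV}). Building on them, Benzo obtained the following result.

\begin{teo}[\cite{Be}, Theorem 1.1]\label{main}
If $(g,N)$ is one of the pairs $(12,5)$, $(13,3)$, $(15,2)$, then $\Mb_{g,n}$ is uniruled for every $n\leq N$.
\end{teo}

The method of \cite{Be} is to place the general curve on a nonsingular canonical complete intersection surface, and to move it in a pencil having the marked points among its base points. The hard part is the existence of the surface, which has a different proof in each genus. Genus $12$ rests on a reducible curve in $\PP^6$ constructed in \cite{V}. Genus $13$ uses the maximal rank theorem of \cite{CR}, a double liaison and the irreducibility of a Hilbert scheme. Genus $15$ rests on \cite{BV}, Theorem 3.11, which is proved by simultaneously smoothing a reducible curve and a union of two rational surfaces.

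Later work went further in genus $12$ and $13$. Keneshlou and Tanturri (\cite{KT}) proved by liaison and computer calculations that $\Mb_{12,4}$ and $\Mb_{13,3}$ are unirational. Agostini and Barros (\cite{AB}) proved that $\Mb_{12,6}$, $\Mb_{12,7}$ and $\Mb_{13,4}$ are uniruled, using intersection theory on $\Mb_{g,n}$ and the main theorem of \cite{BDPP}. For $\Mb_{15,2}$, both \cite{AB} and the recent work of Farkas and Verra (\cite{FV}) rely on the surface of \cite{BV}.

Here we prove Theorem \ref{main} without any of these constructions. We keep the idea of the pencil, but we never prove that our equations define a nonsingular surface, or even a complete intersection. The projective models are listed below: $d$ is the degree of $C\subset\PP^r$, $\rho$ is the Brill--Noether number and $s=h^0(\omega_C(-1))$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|l|}
\hline
$g$ & $r$ & $d$ & $\rho$ & $s$ & $N=\rho+s-1$ & equations used\\
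\hline
12 & 3 & 13 & 4 & 2 & 5 & one form of degree $\leq 5$\\
13 & 3 & 13 & 1 & 3 & 3 & one form of degree $\leq 5$\\
15 & 6 & 19 & 1 & 2 & 2 & four quadrics\\
\hline
\end{tabular}
\end{center}
The last two models are those of \cite{CR} and \cite{BV}, also used in \cite{Be}.

Suppose that the equations are transversal at a single point of $C$, and resolve the surface which they define near that point. Singularities can only decrease the canonical class of the resolution, so they can only increase the normal bundle of $C$. The one remaining danger is that the resolution is irregular, and the generality of $C$ excludes this. The resulting criterion is Theorem \ref{criterion}. In $\PP^3$ transversality holds for any equation of least degree. In $\PP^6$ it follows once a projection of $C$ from one of its points lies on no quadric, which is Lemma \ref{example}.

Some of the ingredients have well-known antecedents. Lemma \ref{adjunction} is a form of classical subadjunction. The regularity step is close in spirit to results of Sernesi (\cite{S}), who studies surfaces on which the general curve is already known to move. The induction in Lemma \ref{example} is an instance of the method of Hirschowitz (\cite{H}), applied to quadrics by Ballico (\cite{Ba}). Its outcome in genus $14$ is a special case of the maximal rank theorem for quadrics (\cite{Ba}, \cite{JP}), but we prove it directly.

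\section{Preliminary material}

The ground field is $\mathbb{C}$. A curve of genus $g$ is \emph{very general} if its moduli point avoids a suitable countable union of proper closed subsets of $\MM_g$. We put $\rho(g,r,d)=g-(r+1)(g-d+r)$, and $W^r_d(C)$ is the variety of line bundles of degree $d$ on $C$ with at least $r+1$ independent sections. The following classical facts are all that we need about general curves.

\begin{teo}\label{general}
Let $C$ be a very general curve of genus $g\geq 3$.
\begin{itemize}
\item[(i)] \emph{(\cite{ACGH}, Chapter V)} Let $g-d+r\geq 1$. Then $W^r_d(C)$ is empty if $\rho(g,r,d)<0$, and otherwise is nonempty of pure dimension $\rho(g,r,d)$.
\item[(ii)] \emph{(\cite{EH})} If moreover $r\geq 3$ and $\rho(g,r,d)\geq 1$, the very ample bundles with $h^0=r+1$ form a dense open subset of $W^r_d(C)$.
\item[(iii)] $C$ has no nontrivial automorphism, and its Jacobian $J(C)$ is simple \emph{(\cite{Kz})}.
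\end{itemize}
\end{teo}

We also use the irreducibility of the space of all degree $k$ maps from nonsingular connected curves of genus $g$ to $\PP^1$ (Clebsch--Hurwitz, see \cite{ACG}, Chapter XXI), and Castelnuovo's theorem that a nonsingular projective surface with $\chi(\OO_S)<0$ is birationally ruled (\cite{Bea}, Theorem X.4).

The rational curves on a projective variety which is not uniruled lie in a countable union of proper closed subsets (\cite{Ko}, IV.1.3). Hence $\Mb_{g,n}$ is uniruled provided that, for $C$ very general and $(p_1,\dots,p_n)$ general in $C^n$, the point $[(C,p_1,\dots,p_n)]$ lies on a rational curve.

\begin{defn}
Forms $F_1,\dots,F_c$ vanishing at $p\in\PP^r$ are \emph{transversal at $p$} if their differentials at $p$ are linearly independent. A space $V$ of sections of a line bundle $L$ is \emph{quadric-free} if the multiplication map $\Sym^2V\to H^0(L^{\otimes 2})$ is injective.
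\end{defn}

In genus $15$ we need the usual smoothing of a nodal cover. Let $X$ be a connected curve of arithmetic genus $g$ with at most nodes, and let $f:X\to\PP^1$ be a finite map of degree $k$, unramified on both branches of each node. Put $L_X=\omega_X\otimes f^*\OO(-1)$. By Riemann--Roch,
\begin{equation}\label{RR}
h^0(L_X)=g-k-1+h^0(f^*\OO(1))\geq g-k+1 .
\end{equation}
Near a node, $f$ is the projection of $\{w^2=z^2\}$ to a disc with coordinate $z$. Replace this piece by $\{w^2=z^2-t\}$, which for small $t$ still consists of two sheets near the boundary of the disc. Doing so at every node gives a flat family of degree $k$ covers $X_t\to\PP^1$, with $X_0=X$ and with $X_t$ nonsingular and connected of genus $g$ for $t\neq 0$.

If equality holds in (\ref{RR}) for $X$, then by semicontinuity it holds for $X_t$ with $t$ small, and the spaces $H^0(L_{X_t})$ form a vector bundle. Being quadric-free is an open condition on subspaces of its fibres, since it is the linear independence of finitely many sections.

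\section{Proof of the main theorem}

We first establish a criterion for uniruledness, and then check its hypothesis for the three models in the table.

\begin{lem}\label{adjunction}
Let $C\subset\PP^r$ be a nonsingular irreducible curve. Let $F_1,\dots,F_{r-2}$ be forms vanishing on $C$ and transversal at a point $p\in C$, with $\sum\deg F_i\leq r+2$. Let $\Sigma$ be the irreducible component through $p$ of their zero locus, let $\pi:S\to\Sigma$ be the minimal resolution of its normalization, and let $H$ be the pull-back of a general hyperplane. Then $C$ lifts isomorphically to $S$, and
$$K_S\sim H-\Delta,$$
where $\Delta\geq 0$ is a divisor not containing $C$.
\end{lem}

\begin{proof}
The zero scheme of the $F_i$ is a nonsingular surface near $p$, so $\Sigma$ is a well-defined surface containing $C$. The map $\pi$ is an isomorphism over the open set $U\subset\Sigma$ where the $F_i$ are transversal. The strict transform of $C$ is therefore finite and birational over the nonsingular curve $C$, hence isomorphic to it.

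Put $a=\sum\deg F_i-r-1\leq 1$. Adjunction gives a nowhere vanishing section $\eta$ of $\omega_U(-a)$, determined in affine coordinates by
$$dF_1\wedge\dots\wedge dF_{r-2}\wedge\eta=dx_1\wedge\dots\wedge dx_r .$$
Let $E$ and $P$ be the divisors of zeros and poles of $\eta$ on $S$. Then $K_S\sim aH+E-P$, and $P$ does not contain $C$. It suffices to prove that $E=0$, for then we can take $\Delta=P+(1-a)H$.

Let $B\subset S$ be an irreducible curve not contracted by $\pi$. We work in an affine chart of $\PP^r$ meeting $\pi(B)$, where $\Sigma$ has ideal $I$. Add to each $F_i$ a general linear combination of a set of generators of $I^2$. This leaves the $dF_i$ along $\Sigma$, and hence $\eta$, unchanged. The generators have no common zero outside $\Sigma$, so by Bertini's theorem the new equations define a complete intersection surface $Z\supset\Sigma$. Its dualizing sheaf is generated by the residue form, which equals $\eta$ on $U$. Let $\nu:\Sigma'\to Z$ be the finite map from the normalization of $\Sigma$. The trace map $\nu_*\omega_{\Sigma'}\to\omega_Z$ is the identity over $U$, so every section of $\omega_{\Sigma'}$ has the form $h\eta$ with $h$ regular. Choosing a section which does not vanish along $B$, we get $\ord_B\eta=-\ord_Bh\leq 0$.

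Thus $E$ is contracted by $\pi$, and $H\cdot E=0$. As the resolution is minimal,
$$0\leq K_S\cdot E=E^2-P\cdot E\leq E^2 .$$
The intersection form on contracted curves is negative definite, so $E=0$.
\end{proof}

\begin{teo}\label{criterion}
Let $3\leq r\leq g-3$, and assume that $s=g-d+r$ and $\rho=\rho(g,r,d)$ are positive. Suppose that for a very general curve $C$ of genus $g$ there is a nonempty open set $W\subset W^r_d(C)$ with the following property. For each $L\in W$ the complete series $|L|$ embeds $C$ in $\PP^r$, and there are $r-2$ forms vanishing on $C$, transversal at some point of $C$, whose degrees $k_i$ satisfy
\begin{equation}\label{numerical}
\textstyle\sum k_i\leq r+2,\qquad \rho(g,r-1,e)<0\quad\text{where } e=\prod k_i .
\end{equation}
Then $\Mb_{g,n}$ is uniruled for $n\leq N=\rho+s-1$.
\end{teo}

\begin{proof}
\emph{Step 1: the marked points.} Let $b=2g-2-d$. For $L\in W$ we have $h^0(\omega_C\otimes L^{-1})=s$, so the set
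$$\textstyle\{(x_1,\dots,x_b)\in C^b \mid \omega_C(-\sum x_i)\in W\}$$
has dimension $\rho+s-1=N$. By the choice of a transcendence basis, it dominates the product of some $N$ of the factors, and by symmetry it dominates the product of the first $N$. So for general $p_1,\dots,p_N\in C$ there are $L\in W$ and $D\in|\omega_C\otimes L^{-1}|$ with $D\geq p_1+\dots+p_N$.

Embed $C$ by $|L|$ and let $C\subset S$ be as in Lemma \ref{adjunction}. By adjunction,
\begin{equation}\label{normal}
\OO_C(C)\cong\OO_C(D+\Delta|_C).
\end{equation}
In particular $C^2>0$.

\medskip\noindent
\emph{Step 2: $S$ is regular.} By (\ref{numerical}) and Theorem \ref{general}(i),
\begin{equation}\label{noseries}
C\text{ has no linear series of dimension }r-1\text{ and degree }\leq e .
\end{equation}
It follows that $d>e$ and that $e<g+r-1<2g-2$. The curve $H$ is nef, nonsingular and irreducible, and $0<H^2=\deg\Sigma\leq e$ by B\'ezout's inequality (\cite{F}, Example 12.3.1).

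The map $J(C)\to\Alb(S)$ is surjective. Otherwise $S$ would have a nonconstant morphism to its cokernel contracting $C$, which the Hodge index theorem forbids because $C^2>0$. As $J(C)$ is simple, $q(S)$ is $0$ or $g$.

Suppose that $q(S)=g$. Since $H\cdot(K_S-C)\leq e-d<0$, the space $H^0(K_S)$ injects into $H^0(C,L(-\Delta|_C))$. Hence $p_g(S)\leq r+1$ and $\chi(\OO_S)\leq r+2-g<0$. By Castelnuovo's theorem there is a ruling $S\to\Gamma$ over a curve of genus $g$. Both $C$ and $H$ dominate $\Gamma$, as they have positive self-intersection. Now $g(C)=g$ and
$$2g(H)-2=H\cdot(2H-\Delta)\leq 2e<2(2g-2),$$
so by Hurwitz's formula both have degree one over $\Gamma$. Thus $H\cong C$. But $\Sigma$ is nondegenerate, so the hyperplanes cut on $H$ a series of dimension $r-1$ and degree $H^2\leq e$. This contradicts (\ref{noseries}), and therefore $q(S)=0$.

\medskip\noindent
\emph{Step 3: the pencil.} Since $q(S)=0$, the restriction $H^0(\OO_S(C))\to H^0(\OO_C(C))$ is onto. By (\ref{normal}), some $C'\in|C|$ cuts the divisor $D+\Delta|_C$ on $C$. The pencil spanned by $C$ and $C'$ has no fixed component, and $p_1,\dots,p_N$ are among its base points. Its nonsingular members form a family of $N$-pointed curves of genus $g$ over an open set $T\subset\PP^1$. This family contains $(C,p_1,\dots,p_N)$, and its total space is birational to $S$.

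If $T\to\MM_g$ were constant, the family of curves would be trivial, because $C$ has no nontrivial automorphism. Then $S$ would be birational to $C\times\PP^1$, contradicting $q(S)=0$. So for each $n\leq N$ the closure of the image of $T$ in $\Mb_{g,n}$ is a rational curve through $[(C,p_1,\dots,p_n)]$.
\end{proof}

\begin{prop}\label{g1213}
The spaces $\Mb_{12,n}$ with $n\leq 5$ and $\Mb_{13,n}$ with $n\leq 3$ are uniruled.
\end{prop}

\begin{proof}
Let $g=12$ or $13$, and let $W\subset W^3_{13}(C)$ be the open set of Theorem \ref{general}(ii). For $L\in W$ we have
$$h^0(L^{\otimes 5})=66-g<56=h^0(\OO_{\PP^3}(5)).$$
So a nonzero form $F$ of least degree vanishing on $C\subset\PP^3$ has degree $e\leq 5$. By minimality some partial derivative of $F$ does not vanish identically on $C$, which is the required transversality. Since $\rho(g,2,e)\leq\rho(g,2,5)<0$, Theorem \ref{criterion} applies. It gives $N=4+2-1=5$ for $g=12$ and $N=1+3-1=3$ for $g=13$.
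\end{proof}

In genus $15$, transversality will follow from a single example.

\begin{lem}\label{example}
There are a nonsingular connected curve $C$ of genus $15$, a map $C\to\PP^1$ of degree $9$ and a point $p\in C$ such that $h^0(L_C)=7$ and $H^0(L_C(-p))$ is quadric-free of dimension $6$.
\end{lem}

\begin{proof}
Call a pair $(g,k)$ \emph{good} if there is a nonsingular connected curve $Y$ of genus $g$ with a map $f:Y\to\PP^1$ of degree $k$ such that $V=H^0(L_Y)$ is quadric-free of dimension $m=g-k+1$.

The pair $(5,3)$ is good. Indeed, let $Y$ be the normalization of a plane quintic with one node, and let $f$ be the projection from the node. Then $L_Y=\OO_Y(1)$ has $h^0=3$ by Clifford's theorem, and the quintic lies on no conic.

We claim that if $(g,k)$ is good and $m\geq 3$, then $(g+m-1,\,k+m-2)$ is good. Let $R=\PP^1$ and let $\varphi:R\to\PP^1$ be any map of degree $m-2$. Choose general points $y_1,\dots,y_m\in Y$, and glue each $y_i$ to a point of $\varphi^{-1}(f(y_i))$. We obtain a nodal cover $X=Y\cup R\to\PP^1$ of genus $g+m-1$ and degree $k+m-2$, with
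$$L_X|_R\cong\OO_R,\qquad L_X|_Y\cong L_Y(y_1+\dots+y_m).$$
The sections of $L_X$ vanishing on $R$ form the space $V$, so $h^0(L_X)\leq m+1$. By (\ref{RR}) equality holds. Thus $H^0(L_X)=V\oplus\mathbb{C}\sigma$, where $\sigma$ vanishes nowhere on $R$. Consider a relation
$$c\,\sigma^2+\sigma v+Q=0,\qquad c\in\mathbb{C},\quad v\in V,\quad Q\in\Sym^2V .$$
Restriction to $R$ gives $c=0$. On $Y$, the section $Q$ of $L_X^{\otimes 2}$ vanishes doubly at each $y_i$, while $\sigma(y_i)\neq 0$. So $v$ vanishes doubly at each $y_i$ as a section of $L_X|_Y$, that is, it vanishes there as a section of $L_Y$. The $y_i$ are $m=\dim V$ general points, hence $v=0$. Then $Q=0$ in $\Sym^2V$, because $V$ is quadric-free. Therefore $H^0(L_X)$ is quadric-free, and smoothing $X$ as in Section 2 proves the claim.

Applying the claim with $m=3,4,5$ gives the good pairs
$$(5,3)\longrightarrow(7,4)\longrightarrow(10,6)\longrightarrow(14,9).$$

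Let now $f:Y\to\PP^1$ realize the pair $(14,9)$, so that $\dim V=6$. Identify two points of an unramified fibre of $f$. The result is a cover $X\to\PP^1$ of genus $15$ and degree $9$ with one node $x$. The sections of $L_X$ vanishing at $x$ form the space $V$. By (\ref{RR}) it follows that $h^0(L_X)=7$ and that $x$ is not a base point of $L_X$. Smooth $X$ as in Section 2. As a point $p\in X_t$ tends to $x$, the hyperplane of sections of $L_{X_t}$ vanishing at $p$ tends to $V$. It is therefore quadric-free for $p$ close to $x$, and we take $C=X_t$ for such a point $p$ with $t\neq 0$.
\end{proof}

\begin{prop}\label{g15}
The spaces $\Mb_{15,n}$ with $n\leq 2$ are uniruled.
\end{prop}

\begin{proof}
The space of degree $9$ covers of $\PP^1$ of genus $15$ is irreducible, and it dominates $\MM_{15}$ because $\rho(15,1,8)<0\leq\rho(15,1,9)$. The conditions in Lemma \ref{example} are open. Hence, for a very general $C$, there is a nonempty open set $W\subset W^6_{19}(C)$ of bundles $L$ such that $h^0(L)=7$ and $H^0(L(-p))$ is quadric-free for some $p\in C$. By Theorem \ref{general}(ii) we may assume that every $L\in W$ is very ample. Since
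$$h^0(\OO_{\PP^6}(2))-h^0(L^{\otimes 2})=28-24=4,$$
there are four linearly independent quadrics containing $C\subset\PP^6$.

These quadrics are transversal at $p$. Otherwise a nonzero linear combination of them would be singular at $p$. It would then be a quadratic form in the linear forms vanishing at $p$, that is, a nonzero element of $\Sym^2H^0(L(-p))$ vanishing on $C$.

Finally $\sum k_i=8=r+2$ and $\rho(15,5,16)=-9$, so Theorem \ref{criterion} applies with $N=1+2-1=2$.
\end{proof}

Propositions \ref{g1213} and \ref{g15} together prove Theorem \ref{main}.

\end{document}
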